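# Quantifier elimination for matrix rings by elementary linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klep and Tressl characterised quantifier elimination for matrix rings with trace and transposition over formally real Pythagorean fields, and proved that it holds over every intersection of real closed fields. We give a short, self-contained proof of both statements, including the word-length bound $n^2$. It uses no invariant theory, representation theory, amalgamation or Skolem–Noether theorem. The method also determines exactly which fields satisfy the equivalent conditions.

## 1. The theorem and its earlier proofs

Fix $n\ge1$. Let $\tilde F$ be an expansion of a field $F$ in a language $\mathcal L$ containing the language of rings. Identify $F$ with the scalar matrices. Let $\mathcal M(\tilde F)$ be the ring $M_n(F)$ with trace, transposition and the symbols of $\mathcal L$. The non-ring symbols of $\mathcal L$ are interpreted on scalars as in $\tilde F$. On other arguments, relations are false and functions are $0$.

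A *word* is a word in the letters $x_1,\dots,x_d,x_1^t,\dots,x_d^t$. Its value at $X\in M_n(F)^d$ is written $w(X)$. Tuples $X,Y$ are *orthogonally similar* if some $O\in M_n(F)$ satisfies $O^tO=I$ and $O^tX_iO=Y_i$ for all $i$. A field is *Pythagorean* if every sum of squares in it is a square.

**Main Theorem** (Klep–Tressl [KT, 2.2.4–2.2.6]).

**(A)** *Let $F$ be formally real and Pythagorean, and let $\tilde F$ have quantifier elimination. The following are equivalent.*

1. *$\mathcal M(\tilde F)$ has quantifier elimination.*
2. *(Specht property.) There is $D=D(n)$ such that, for every $d$, any $X,Y\in M_n(F)^d$ with $\operatorname{tr}w(X)=\operatorname{tr}w(Y)$ for all words of length at most $D$ are orthogonally similar.*
3. *If $\tilde K\equiv\tilde F$ and $\mathcal U$ is a substructure of $\mathcal M(\tilde K)$, then every embedding $\psi:\mathcal U\to\mathcal M(\tilde K)$ extends to an embedding $\mathcal M(\tilde K)\to\mathcal M(\tilde\Omega)$ for some $\tilde\Omega\succ\tilde K$.*

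**(B)** *If $F$ is an intersection of real closed fields, then (2) holds with $D=n^2$. Hence $\mathcal M(\tilde F)$ has quantifier elimination whenever $\tilde F$ does.*

### Earlier proofs

Klep and Tressl prove (2)⇒(1) by model completeness and amalgamation. Astier [A] follows their method for algebras with involution.

The simplest proof I know of is due to Illmer and Netzer [IN] (see also [I]). They replace amalgamation by a short substitution argument and apply it to real closed fields and their algebraic closures. They do not treat the converse or intersections of real closed fields.

All these proofs for matrix rings quote their main algebraic ingredient, the Specht property of real closed fields. They obtain it from the theorems of Specht, Wiegmann and Sibirskiĭ [Sp, W, Si], the Procesi–Razmyslov degree bound [Pr, R], and Tarski's transfer principle. The shortest previous route to the whole theorem therefore combines those results with [IN] and the remaining parts of [KT].

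### What is new

The central simplification is Lemma 2. Equal traces force one explicit operator to be singular, and its kernel consists of intertwiners. This proves the Specht property directly over $F$.

| Step | Simplest previous proof | Here |
|---|---|---|
| Specht property of real closed fields | Quoted over $\mathbb R$, then transferred | Lemma 2, then split off an eigenspace |
| Passage to intersections | Descent of an invertible intertwiner, principal axis theorem, matrix square root | No separate step |
| Bound $n^2$ in (B) | Procesi–Razmyslov | Counting subwords (Lemma 1) |
| Existence of $D$ in (3)⇒(2) | Compactness over all $\tilde K\equiv\tilde F$ | The same Lemma 1 |
| Orthogonal matrix in (3)⇒(2) | Skolem–Noether, a centrality computation, rescaling | One formula |
| (2)⇒(1) | Substitution [IN] | The same argument, given in full |

Beyond undergraduate linear algebra, we use only the compactness theorem, once, and the fact that $R(\sqrt{-1})$ is algebraically closed for real closed $R$. The proof also shows that $D=n^2$ works whenever any $D$ does.

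The complete proof is in Sections 2–4. Section 5 is a supplement. It gives a field-theoretic condition equivalent to (1)–(3), which is new to my knowledge, and shows that the converse of (B) fails.

## 2. Short words suffice

For matrices and column vectors put $\langle A,B\rangle=\operatorname{tr}(A^tB)$. Then $\|A\|^2=\langle A,A\rangle$ is the sum of the squares of the entries of $A$. Over a formally real field it vanishes only for $A=0$. If the field is also Pythagorean, nonzero vectors can be normalised, so Gram–Schmidt gives every subspace an orthonormal basis.

Write $X\approx Y$ if $\operatorname{tr}w(X)=\operatorname{tr}w(Y)$ for all words $w$.

**Lemma 1.** *If $X,Y\in M_n(F)^d$ satisfy $\operatorname{tr}w(X)=\operatorname{tr}w(Y)$ for all words of length at most $n^2$, then $X\approx Y$.*

*Proof.* Put $f(w)=\operatorname{tr}w(X)-\operatorname{tr}w(Y)$. Order words by length and then lexicographically. Suppose that $w$ is the least word with $f(w)\neq0$, and let $m$ be its length. It suffices to show $m\le n^2$.

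As $u$ runs over the distinct contiguous subwords of $w$, including the empty one, the block matrices $u(X)\oplus u(Y)$ are linearly independent. Otherwise one of them is a linear combination of those belonging to smaller words $u_j<u$. Writing $w=aub$, we would get $f(w)=\sum_j c_jf(au_jb)=0$.

If $w$ is a power of one letter, Cayley–Hamilton now gives $m\le 2n-1\le n^2$. If not, two adjacent letters of $w$ differ, so $w$ has at least two distinct subwords of each length $1,\dots,m-1$. Counting also $w$ and the empty word, we have $2m$ independent elements of $M_n(F)\oplus M_n(F)$. Hence $2m\le2n^2$. ∎

Such subword counts go back to Paz [Pa]; see [FGG] for related bounds on traces. Longer arguments give bounds of order $n\log n$ [Sh, Spr].

## 3. Proof of (A)

Writing each matrix variable as $n^2$ scalar variables translates every formula about $\mathcal M(\tilde F)$ into an $\mathcal L$-formula about $\tilde F$. The translation does not depend on $\tilde F$.

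**(2)⇒(1)**, following [IN]. Let $E\subseteq M_n(F)^d$ be definable without parameters. Let $\tau(X)$ be the finite tuple of traces $\operatorname{tr}w(X)$ of words of length at most $D$. By translation, $\tau(E)$ is definable without parameters in $\tilde F$, hence by a quantifier-free formula $\theta$.

Orthogonal conjugations are automorphisms of $\mathcal M(\tilde F)$, so they preserve $E$. Thus (2) gives $E=\tau^{-1}(\tau(E))$. The entries of $\tau(x)$ are scalar-valued terms, so the quantifier-free formula $\theta(\tau(x))$ defines $E$.

**(1)⇒(3).** By translation, $\mathcal M(\tilde K)\equiv\mathcal M(\tilde F)$. So $\mathcal M(\tilde K)$ has quantifier elimination, and $\psi$ preserves the truth in $\mathcal M(\tilde K)$ of all formulas.

Regard the entries of matrices $\rho(Z)$, for $Z\in M_n(K)$, as unknowns. The map $\rho$ is an embedding extending $\psi$ if it satisfies $\chi(\rho(\bar Z),\psi(\bar u))$ for every true quantifier-free statement $\chi(\bar Z,\bar u)$, where $\bar Z$ is from $M_n(K)$ and $\bar u$ is from $\mathcal U$. These conditions translate into $\mathcal L$-formulas with parameters in $K$. Any finitely many are solvable in $\tilde K$, because $\psi$ preserves formulas $\exists\bar z\,\chi(\bar z,\bar u)$. By compactness, all are solvable together in some $\tilde\Omega\succ\tilde K$.

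**(3)⇒(2), with $D=n^2$.** By Lemma 1 we may assume $X\approx Y$. Then $\|p(X)\|^2=\|p(Y)\|^2$ for every $F$-linear combination $p$ of words. So, as in [KT],
$$\psi:p(Y)\mapsto p(X)$$
is a well-defined injective $F$-algebra homomorphism preserving trace and transposition. Its domain contains all scalars and is closed under transposition, so it is a substructure. Since $\psi$ fixes scalars and sends nonscalars to nonscalars, it is an embedding.

Extend $\psi$ to $\rho:\mathcal M(\tilde F)\to\mathcal M(\tilde\Omega)$ by (3). The field $\Omega$ is again formally real and Pythagorean. Let $E_{jk}$ be the matrix units, and choose a unit vector $v\in\Omega^n$ fixed by the nonzero idempotent $\rho(E_{11})$. As in the textbook proof that automorphisms of $M_n$ are inner, let $O$ have columns $\rho(E_{11})v,\dots,\rho(E_{n1})v$. For every $Z\in M_n(F)$,
$$(O^t\rho(Z)O)_{jk}=v^t\rho(E_{1j}ZE_{k1})v=Z_{jk}\,v^t\rho(E_{11})v=Z_{jk}.$$
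Taking $Z=I$ and $Z=Y_i$ gives $O^tO=I$ and $O^tX_iO=Y_i$. Since $F\prec\Omega$, these equations also have a solution over $F$. ∎

## 4. Proof of (B)

In this section $a$ ranges over the $2d$ letters $x_i,x_i^t$.

**Lemma 2.** *Let $F$ be formally real and $X\approx Y$. Then there is a nonzero $P\in M_n(F)$ with $a(X)P=Pa(Y)$ for all $a$.*

*Proof.* On $M_n(F)$ consider the operators $T_a(P)=a(X)P-Pa(Y)$. Their adjoints are $T_a^*(P)=a(X)^tP-Pa(Y)^t$. Put
$$\Delta_{X,Y}=\sum_a T_a^*T_a .$$
The power $\Delta_{X,Y}^k$ expands as a sum of operators $P\mapsto\pm\, u(X)\,P\,w(Y)$, where the signs and the words $u,w$ do not depend on $X,Y$. Such an operator has trace $\pm\operatorname{tr}u(X)\operatorname{tr}w(Y)$, which is unchanged when $Y$ is replaced by $X$. Hence $\operatorname{tr}\Delta_{X,Y}^k=\operatorname{tr}\Delta_{X,X}^k$ for all $k$. Since $F$ has characteristic $0$, Newton's identities give
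$$\det\Delta_{X,Y}=\det\Delta_{X,X}.$$
The right side is $0$, because $\Delta_{X,X}(I)=0$. Take $P\ne0$ in the kernel of $\Delta_{X,Y}$. Then
$$\sum_a\|T_a(P)\|^2=\langle P,\Delta_{X,Y}(P)\rangle=0,$$
so every $T_a(P)$ is $0$. ∎

Operators like $\Delta_{X,X}$ are used in numerical linear algebra to compute commutants [MM]. Here the comparison with $\Delta_{X,Y}$ replaces character theory.

*Proof of (B).* Let $F$ be an intersection of real closed subfields $R$ of an algebraically closed field. Each $R$ contains the square roots of all sums of squares of $F$. Each $R$ also contains all eigenvalues of every symmetric matrix $S$ over $F$. Indeed, if $Sv=\lambda v$ with $v\ne0$ over $R(\sqrt{-1})$, then $\lambda=\bar v^tSv/\bar v^tv$ is fixed by conjugation. So $F$ is formally real and Pythagorean, and contains these eigenvalues.

By Lemma 1 it suffices to show that $X\approx Y$ implies orthogonal similarity. We use induction on the size of the matrices, size $0$ being trivial.

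*Step 1: an isometric intertwiner on a subspace.* Take $P$ from Lemma 2. The letters are closed under transposition, so also $P^ta(X)=a(Y)P^t$. Hence $S=P^tP$ commutes with all $a(Y)$.

As $\operatorname{tr}S=\|P\|^2\ne0$, the matrix $S$ has a nonzero eigenvalue $\lambda\in F$. Its eigenspace $V$ is invariant under all $a(Y)$. On $V$ we have $\|Pv\|^2=\lambda\|v\|^2$, so $\lambda=c^2$ for some $c\in F$. Thus $J=c^{-1}P|_V$ is an isometry from $V$ into $F^n$ with $a(X)J=Ja(Y)|_V$.

*Step 2: splitting it off.* The subspace $JV$ is invariant under all $a(X)$. Both families are closed under transposition, so $V^\perp$ is invariant under the $a(Y)$ and $(JV)^\perp$ under the $a(X)$.

Extend an orthonormal basis of $V$, and its image under $J$, to orthonormal bases of $F^n$. In these bases $Y$ and $X$ become $Z\oplus Y'$ and $Z\oplus X'$, with the same tuple $Z$. Subtracting traces gives $X'\approx Y'$. By induction $X'$ and $Y'$ are orthogonally similar, and hence so are $X$ and $Y$. ∎

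This completes the proof of the Main Theorem.

## 5. Supplement: which fields satisfy the conditions

**Proposition.** *For a formally real Pythagorean field $F$ and fixed $n$, condition (2) is equivalent to:*

4. *$F(\lambda)$ is Pythagorean for every eigenvalue $\lambda\in\overline F$ of every symmetric matrix in $M_n(F)$.*

*Proof.* Both conditions pass to sizes $m\le n$. For (4), pad with zeros. For (2), pad with zeros and append $I_m\oplus0$ to both tuples, which forces $O$ to be block diagonal.

Let $S$ be symmetric, and let $\lambda$ be an eigenvalue with minimal polynomial $g$ over $F$. Put $L=F(\lambda)$ and $V=\ker g(S)\ne0$. Then $L$ acts on $V$ by self-adjoint operators, with $q(\lambda)$ acting as $q(S)$. The field $L$ is formally real, since $\sum b_j^2=0$ gives $\sum\|b_jv\|^2=0$ for all $v\in V$.

(4)⇒(2). In Step 1 above, take a nonzero eigenvalue $\lambda\in\overline F$ of $S=P^tP$, with $L$ and $V$ as just defined. For an eigenvector $u\in L^n$ we have $\lambda=\|Pu\|^2/\|u\|^2$. By (4), $\lambda=c^2$ with $c\in L$. Since $c^{-1}$ acts on $V$ as a polynomial in $S$, the map $Jv=P(c^{-1}v)$ is an isometric intertwiner on the invariant subspace $V$. Step 2 is unchanged.

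(2)⇒(4). Take $0\neq v\in V$. An orthonormal basis of $Lv$ identifies $L$ with a field of symmetric matrices of size $m=[L:F]\le n$. This field is its own commutant, because $Lv$ is one-dimensional over $L$.

Let $A$ be the matrix of $\lambda$, and let $B\in L$. Gram–Schmidt for the form $\|x\|^2+\|Bx\|^2$ gives an invertible $Q$ with $Q^tQ=I+B^2$. The matrix
$$A'=QAQ^{-1}=(Q^{-1})^t(I+B^2)A\,Q^{-1}$$
is symmetric and similar to $A$, so $A'\approx A$. By (2), $O^tA'O=A$ for some orthogonal $O$. Then $N=O^tQ$ commutes with $A$, so it lies in $L$ and is symmetric. Therefore $N^2=N^tN=I+B^2$, and $L$ is Pythagorean. ∎

For two examples, take $\lambda=2\cos(2\pi/7)$. It is a root of $g=x^3+x^2-2x-1$, the characteristic polynomial of
$$\begin{pmatrix}0&1&0\\1&0&1\\0&1&-1\end{pmatrix}.$$
The field $\mathbb Q(\lambda)$ is cyclic cubic of discriminant $49$.

**The converse of (B) fails.** Let $T$ be the field of totally real algebraic numbers. It is Pythagorean and contains the eigenvalues of its symmetric matrices. Let $F$ be the fixed field of a Sylow $3$-subgroup of $\operatorname{Gal}(T/\mathbb Q)$. A field between $F$ and $T$ has no quadratic extension in $T$, so it is Pythagorean. Thus $F$ satisfies (4) for every $n$. But elements of $F$ have degree prime to $3$ over $\mathbb Q$, so $\lambda\notin F$. Hence $F$ is not an intersection of real closed fields.

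**The conditions in (A) can fail.** Let $F$ be the Pythagorean field of real constructible numbers, and let $n=3$. Suppose $1+\lambda^2$ is a square in $F(\lambda)$. Then it is a square in $E(\lambda)$ for some Galois extension $E/\mathbb Q$ of $2$-power degree. Restriction gives $\operatorname{Gal}(E(\lambda)/\mathbb Q(\lambda))\cong\operatorname{Gal}(E/\mathbb Q)$, so $1+\lambda^2=rb^2$ with $r\in\mathbb Q$ and $b\in\mathbb Q(\lambda)$.

Now $1+\lambda^2$ is an algebraic integer of norm $|g(i)|^2=13$. So $13$ splits into three primes of $\mathbb Q(\lambda)$, at which $1+\lambda^2$ has valuations $1,0,0$. The three valuations of $rb^2$ have equal parity, a contradiction. Thus (4) fails.
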